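\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\bf A short proof of parabolicity for limits of random planar
triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gill and Rohde that the Riemann surface
of a one-ended distributional limit of unbiased disc triangulations is almost
surely parabolic. We apply the Gauss--Bonnet formula to the dual cell of the
root and take expectations. The boundary terms are bounded, by Bieberbach's
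inequality, and therefore cancel. Euler's formula then leaves no room for
hyperbolic area.
\end{abstract}

\tableofcontents

\section{Introduction and results}

Random triangulations are basic models of random surfaces. Their local limits
have been studied intensively since the work of Benjamini and Schramm \cite{BS}
and the construction of the uniform infinite planar triangulation (UIPT) by
Angel and Schramm \cite{AS}. Making every triangle equilateral turns a
triangulation $T$ into a Riemann surface $R(T)$, and one can ask for its
conformal type. The surface is called {\it parabolic} if it is conformally
equivalent to $\C$, in which case Brownian motion on it is recurrent.

The purpose of this note is to give a simple proof of the following theorem.
The terminology is recalled in Section \ref{S:tri}. Multiple edges are allowed,
and nothing is assumed about the vertex degrees.

\begin{thm}[Gill and Rohde \cite{GR}]\label{main}
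Let $(T_n,o_n)$ be unbiased random rooted finite disc triangulations, and let
$(T,o)$ be a subsequential limit in distribution for the combinatorial distance
$d_c$. If $T$ almost surely has one end, and if
$d_{gr}(o_n,\partial T_n)\to\infty$ in law, then $R(T)$ is almost surely
parabolic.
\end{thm}

\begin{cor}[\cite{GR}]\label{uipt}
Almost surely, the UIPT has a parabolic Riemann surface.
\end{cor}

We know of two earlier routes to Theorem \ref{main}. The proof in \cite{GR}
maps each $R(T_n)$ conformally into the plane and shows that these maps are
tight. It then uses the ``magic lemma'' \cite[Lemma 2.3]{BS} on finite planar
point sets to count the accumulation points of the limiting face centers, and
concludes with a criterion for the type in terms of these points. The second
route is the dichotomy theorem of Angel, Hutchcroft, Nachmias and Ray
\cite[Theorem 1]{AHNR2} for ergodic unimodular planar maps, in which the
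conformal type is one of seventeen equivalent conditions. Our proof uses
neither the magic lemma nor the dichotomy theorem. It needs no conformal maps of the surfaces
$R(T_n)$, no tightness argument and no ergodic decomposition.

Here is the argument. Write $\bar e$ for the reversal of a directed edge $e$,
and $E_v$ for the set of edges directed out of a vertex $v$. The first
ingredient is deterministic.

\begin{prop}\label{geom}
Let $T$ be an infinite triangulation without boundary. There are numbers
$\theta(e)$, depending in a Borel way on the rooted triangulation $(T,e)$, such
that $\theta(\bar e)=-\theta(e)$, $|\theta(e)|\le 8$, and
\begin{equation}\label{cell}
\sum_{e\in E_v}\theta(e)=\frac{\pi}{3}\,(6-\deg v)+A(v)
\end{equation}
for every vertex $v$. Here $A(v)=0$ if $R(T)$ is conformally $\C$ or $\C/\Z$,
and $A(v)>0$ otherwise.
\end{prop}

In fact $A(v)$ is the hyperbolic area of the dual cell of $v$, the numbers
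$\theta(e)$ are the total geodesic curvatures of its sides, and \eqref{cell} is
the Gauss--Bonnet formula. The second ingredient is standard, and is proved by
counting.

\begin{prop}\label{count}
Let $(T,o)$ be unbiased, with root vertex $x$. Then for every bounded Borel
function $g$ of rooted triangulations,
\begin{equation}\label{reroot}
\E\,g(T,\bar o)=\E\,g(T,o)
=\E\Bigl[\frac1{\deg x}\sum_{e\in E_x}g(T,e)\Bigr].
\end{equation}
Moreover, $\E[6/\deg x]\ge1$.
\end{prop}

Now divide \eqref{cell} at $v=x$ by $\deg x$ and take expectations. By
\eqref{reroot} the left side has mean zero, while the first term on the right
has nonnegative mean. So $A(x)=0$ almost surely, and one-endedness rules out
the cylinder.

Averaging the Gauss--Bonnet formula is not a new idea. For foliations with an
invariant transverse measure it goes back to Connes \cite{Co}; see Candel
\cite{Ca} for the relation with the conformal type of the leaves. The
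identities \eqref{reroot} are a form of the mass transport principle
\cite{BS,AL}. Closest to our argument are two results of Angel, Hutchcroft,
Nachmias and Ray. In \cite{AHNR1} they determine the circle packing type from
the mean degree by transporting angles, and so reprove the recurrence theorem
of \cite{BS} without the magic lemma. In \cite[Theorem 4.10]{AHNR2} they use
Gauss--Bonnet and mass transport to show that the average curvature of a map is
the same in all suitable smooth embeddings. Our averaging step follows the same
scheme. What we add is the observation that, for dual edges in the uniformizing
metric, the boundary terms are bounded by an absolute constant (Lemma
\ref{bound}). This is what lets the scheme decide the conformal type directly.
The idea of getting estimates independent of the degrees, by applying a
distortion theorem away from the vertices, comes from \cite{GR}.

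\section{Triangulations, Riemann surfaces, and curvature}

We fix the terminology, prove the two propositions, and then combine them.

\subsection{Triangulations}\label{S:tri}

The setting is that of \cite{AS,GR}. A {\it triangulation} $T$ is a connected
graph embedded in the sphere, without loops but possibly with multiple edges,
together with a set of faces bounded by $3$-cycles, its {\it triangles}. The
union of the graph and the triangles is the {\it support}. Each point of the
support is required to have a neighborhood that meets only finitely many edges
and triangles. A {\it disc triangulation} is one with simply connected support.
The {\it boundary} $\partial T$ consists of the vertices that are not interior
to the support. We write $d_{gr}$ for graph distance and $\deg v$ for the
number of triangles at $v$. The triangulation has {\it one end} if deleting any
finite set of vertices leaves exactly one infinite component.

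A {\it root} is a triangle with a marked corner, the {\it root vertex}. We
orient it counterclockwise, so that a root is the same thing as a directed edge
with a triangle on its left, the root vertex being the tail. (Other conventions
reduce to this one by choosing the marked corner afresh, uniformly among the
three. This commutes with distributional limits and does not affect $R(T)$.) In
the presence of a boundary, $E_v$ denotes the set of the $\deg v$ roots with
tail $v$, and we put $\bar e=e$ if the reversal of the root $e$ is not a root.

Rooted triangulations are identified if they correspond under an orientation
preserving homeomorphism of their supports. The ball $B_0$ is the root vertex,
and $B_{k+1}$ is the union of the closed triangles that contain a vertex of
$B_k$. Two rooted triangulations are at distance $d_c=1/(k+1)$ if $B_k$ is the
largest ball on which they agree. For a finite triangulation $H$, let $\mu_H$
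be the law of $H$ with a uniformly chosen root. A random rooted triangulation
is {\it unbiased} if its law lies in the weakly closed convex hull of the
measures $\mu_H$. In particular, distributional limits of unbiased
triangulations are unbiased.

\subsection{Riemann surfaces}\label{S:surf}

Throughout this subsection $T$ is infinite and has no boundary. The noncompact
surface $R=R(T)$ is obtained by gluing equilateral triangles of side length one
according to $T$. Away from the vertices its charts are the flat coordinates
$z$, and at a vertex $v$, placed at $z=0$, the chart is $z^{6/\deg v}$.

Write $D_s=\{w\in\C:|w|<s\}$ for $0<s\le\infty$. We use the following textbook
facts (see \cite{Ah,dC}), together with the Schwarz lemma and the normality of
the family of univalent functions on a disc with $f(0)=0$, $f'(0)=1$.

\begin{itemize}
\item {\it Uniformization.} Every noncompact Riemann surface has a holomorphic
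covering by some $D_s$. The case $s=\infty$ occurs exactly when the surface is
conformally $\C$ or $\C/\Z$.
\item {\it Bieberbach's inequality.} If $\phi$ is univalent on the disc of
radius $r$ about $z$, then $|\phi''(z)/\phi'(z)|\le4/r$.
\item {\it Gauss--Bonnet.} For a closed topological disc with piecewise smooth
boundary in a Riemannian surface, the integral of the Gauss curvature, the
total geodesic curvature of the boundary and the exterior angles add up to
$2\pi$.
\end{itemize}

Choose a covering $\psi:D_s\to R$. The metric
\[
\frac{|dw|}{1-|w|^2/s^2}
\]
on $D_s$ has curvature $-4/s^2$; for $s=\infty$ it is the euclidean metric. It
is preserved by the deck transformations, and so defines a smooth conformal
metric $\rho$ on $R$. A different choice of $s$ and $\psi$ only multiplies
$\rho$ by a constant. This changes neither the integral of the Gauss curvature
over a region, nor the form $\kappa\,d\ell$ (geodesic curvature times arc
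length) along a curve.

The two triangles on either side of a directed edge $e$ are distinct, as there
are no loops. Their interiors and the interior of $e$ form an open euclidean
rhombus $Q_e\subset R$. The {\it dual edge} $e^*$ is the straight segment in
$Q_e$ from the center of the right triangle to the center of the left one.
Define
\[
\theta(e)=\int_{e^*}\kappa\,d\ell ,
\]
the total geodesic curvature of $e^*$ in the metric $\rho$, with left turns
counted positively.

Since $Q_e$ is simply connected, $\psi^{-1}$ has a branch $\phi$ on $Q_e$, and
$\phi$ is univalent because $\psi\circ\phi$ is the identity. A curve $w(t)$ in
a metric $\lambda|dw|$ has
$\kappa\,d\ell=d\arg w'+2\im(\partial_w\log\lambda\;dw)$. Hence, in the flat
coordinate $z$ of $Q_e$,
\begin{equation}\label{kappa}
\kappa\,d\ell=\im\left[\left(\frac{\phi''}{\phi'}
+\frac{2\,\overline{\phi}\,\phi'}{s^2-|\phi|^2}\right)dz\right]
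\qquad\text{along } e^*,
\end{equation}
where the second term is zero if $s=\infty$.

\begin{lemma}\label{bound}
For every directed edge $e$ we have $|\theta(e)|\le8$.
\end{lemma}

\begin{proof}
The rhombus $Q_e$ is convex and contains the inscribed discs of its two
triangles, which have radius $r=1/(2\sqrt3)$. It therefore contains the disc of
radius $r$ about any given point $z\in e^*$. Composing $\psi$ with an
automorphism of $D_s$, we may arrange that $\phi(z)=0$. Then the second term in
\eqref{kappa} vanishes at $z$, and Bieberbach's inequality gives
$|\kappa\,d\ell|\le(4/r)|dz|$ at $z$. This inequality does not involve $\psi$,
so it holds along all of $e^*$, whose euclidean length is $2r$.
\end{proof}

The next lemma is routine, but we need it in order to take expectations.

\begin{lemma}\label{borel}
The number $\theta(e)$ is a Borel function of $(T,e)$.
\end{lemma}

\begin{proof}
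Place $Q_e$ in the plane with $e$ pointing along the positive real axis, and
let $p$ be the midpoint of $e$. Choose $s$ and $\psi$ so that $\psi(0)=p$ and
$\psi'(0)=1$. For $k\ge1$ let $R_k$ be the component of the interior of $B_k$
that contains $Q_e$, and let $\psi_k:D_{s_k}\to R_k$ be the covering with the
same normalization. Let $\phi$ and $\phi_k$ be the inverse branches on $Q_e$
that vanish at $p$. The pair $(s_k,\phi_k)$ is determined by $B_k$. So by
\eqref{kappa} it suffices to show that $s_k\to s$ and that $\phi_k\to\phi$
locally uniformly.

Fix $t<s$. For large $k$ we have $\psi(D_t)\subset R_k$, and lifting gives
holomorphic maps
\[
D_t\xrightarrow{\;f_k\;}D_{s_k}\xrightarrow{\;h_k\;}D_s,
\qquad \psi_k\circ f_k=\psi,\quad \psi\circ h_k=\psi_k,
\]
both fixing $0$ with derivative $1$. The Schwarz lemma yields $t\le s_k\le s$,
so $s_k\to s$. Also $h_k\circ f_k$ is the identity, so the $f_k$ are univalent
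and form a normal family. As $t<s$ is arbitrary, their subsequential limits are
univalent maps $D_s\to D_s$ that fix $0$ with derivative $1$. The only such map
is the identity. Thus $\phi_k=f_k\circ\phi\to\phi$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{geom}]
Reversing $e$ reverses $e^*$, so $\theta(\bar e)=-\theta(e)$. In view of the
two lemmas, only \eqref{cell} remains.

The dual edges cut every triangle into three quadrilaterals, one at each
corner. The $\deg v$ quadrilaterals at a vertex $v$ form a closed topological
disc $C_v$, the {\it dual cell}, whose counterclockwise boundary is made of the
edges $e^*$ with $e\in E_v$. It has $\deg v$ corners, at the centers of the
triangles. Since $\rho$ is conformal, the exterior angle at each corner has its
euclidean value $\pi/3$. Put $A(v)=(4/s^2)\operatorname{area}_\rho(C_v)$, which
is zero if $s=\infty$ and positive otherwise. The Gauss--Bonnet formula for
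$C_v$ reads
\[
-A(v)+\sum_{e\in E_v}\theta(e)+\frac\pi3\deg v=2\pi ,
\]
and this is \eqref{cell}.
\end{proof}

\subsection{Unbiased roots}

\begin{proof}[Proof of Proposition \ref{count}]
First suppose that the law is $\mu_H$, where $H$ has $F$ triangles and hence
$3F$ roots. Reversal permutes the roots, and the sets $E_v$ partition them.
This gives \eqref{reroot}. Next, consider the plane graph formed by the $V$
vertices and $N$ edges of these triangles. Besides the triangles it has some
number $F'\ge0$ of other faces, each with at least two sides because there are
no loops. So $2N\ge3F+2F'$, and Euler's formula gives
$V\ge2+N-F-F'>F/2$. Therefore
\[
\E[6/\deg x]=\frac{6V}{3F}>1 .
\]

If $g$ is bounded and depends only on a ball $B_k$, then the functions averaged
in \eqref{reroot} are bounded and depend only on $B_{k+1}$, so they are
continuous. The same is true of $6/\deg x$. Hence \eqref{reroot} for such $g$,
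and the inequality $\E[6/\deg x]\ge1$, pass to convex combinations and weak
limits. The events determined by a ball form an algebra that generates the
Borel sets, so the monotone class theorem extends \eqref{reroot} to all bounded
Borel $g$.
\end{proof}

\begin{example}
In the $6$-regular and the $7$-regular triangulations of the plane, every edge
is reversed by a rotation, so $\theta\equiv0$. Then \eqref{cell} gives $A=0$ in
the first case. In the second it gives $A=\pi/3$, the area of a hyperbolic
heptagon with angles $2\pi/3$. The $7$-regular triangulation satisfies
\eqref{reroot}, but it is not unbiased, since $6/7<1$.
\end{example}

\subsection{Proof of Theorem \ref{main}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Whether $\partial T$ has a vertex within distance $k$ of the root can be read
off from the ball $B_{k+2}$. So the assumption
$d_{gr}(o_n,\partial T_n)\to\infty$ implies that $T$ almost surely has no
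boundary. Having one end, $T$ is infinite. Thus Proposition \ref{geom} applies
to $T$. Since $(T,o)$ is unbiased, Proposition \ref{count} applies to the
bounded Borel function $g(T,e)=\theta(e)$, which we set to zero on
triangulations that are finite or have a boundary.

The first equality in \eqref{reroot} and $\theta(\bar o)=-\theta(o)$ give
$\E\,\theta(o)=0$. The second equality and \eqref{cell} then give
\begin{equation}\label{mean}
0=\E\Bigl[\frac1{\deg x}\sum_{e\in E_x}\theta(e)\Bigr]
=\frac\pi3\Bigl(\E\Bigl[\frac6{\deg x}\Bigr]-1\Bigr)
+\E\Bigl[\frac{A(x)}{\deg x}\Bigr].
\end{equation}
Both terms on the right are nonnegative. Hence $A(x)=0$ almost surely, so that
$R(T)$ is conformally $\C$ or $\C/\Z$.

In the cylinder, the circle $\mathbb R/\Z$ meets only finitely many closed
triangles. Deleting their vertices leaves infinitely many vertices on each side
of the circle and no edge across it, so $T$ would have more than one end.
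Therefore $R(T)$ is conformally $\C$.
\end{proof}

\begin{remark}\label{general}
The proof shows that an unbiased triangulation which is almost surely infinite
and without boundary has $R(T)$ conformally equivalent to $\C$ or $\C/\Z$
almost surely. One-endedness was needed only in the last paragraph.
\end{remark}

\section{Applications}

\subsection{The UIPT and the infinite necklace}

\begin{proof}[Proof of Corollary \ref{uipt}]
A uniform rooted triangulation of the sphere with $n$ vertices (loopless, with
or without multiple edges) has no boundary. It is unbiased, because given the
unrooted triangulation its root is uniform. By \cite[Theorems 1.8 and
1.10]{AS}, these triangulations converge in distribution to the UIPT, which is
almost surely infinite and one-ended. So the UIPT is unbiased and has no
boundary, and the argument of Section \ref{S:proof} applies.
\end{proof}

For Sheffield's infinite necklace, the hypotheses of Theorem \ref{main} are
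verified in \cite[Section 3.2]{GR}, and parabolicity follows as it does there.

\subsection{Mean degree and type}

The derivation of \eqref{mean} used only \eqref{reroot}. For any random rooted
infinite triangulation without boundary that satisfies \eqref{reroot}, we
therefore get the exact formula
\[
\E\Bigl[\frac{A(x)}{\deg x}\Bigr]=\frac\pi3-2\pi\,\E\Bigl[\frac1{\deg x}\Bigr].
\]
In particular, $R(T)$ is almost surely a plane or a cylinder if and only if
$\E[1/\deg x]=1/6$. For triangulations, this recovers the equivalence of zero
average curvature and conformal type in \cite[Theorem 1]{AHNR2}. Nevanlinna
asked the analogous question for a single Speiser graph, with averages over
balls in place of expectations. There both implications fail; see \cite{BMS}.

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, {\it Conformal Invariants: Topics in Geometric
Function Theory}, McGraw-Hill, 1973.

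\bibitem{AL} D. Aldous and R. Lyons, Processes on unimodular random networks,
{\it Electron. J. Probab.} {\bf 12} (2007), 1454--1508.

\bibitem{AHNR1} O. Angel, T. Hutchcroft, A. Nachmias and G. Ray, Unimodular
hyperbolic triangulations: circle packing and random walk, {\it Invent. Math.}
{\bf 206} (2016), 229--268.

\bibitem{AHNR2} O. Angel, T. Hutchcroft, A. Nachmias and G. Ray, Hyperbolic and
parabolic unimodular random maps, {\it Geom. Funct. Anal.} {\bf 28} (2018),
879--942. Theorem numbers refer to arXiv:1612.08693.

\bibitem{AS} O. Angel and O. Schramm, Uniform infinite planar triangulations,
{\it Comm. Math. Phys.} {\bf 241} (2003), 191--213.

\bibitem{BMS} I. Benjamini, S. Merenkov and O. Schramm, A negative answer to
Nevanlinna's type question and a parabolic surface with a lot of negative
curvature, {\it Proc. Amer. Math. Soc.} {\bf 132} (2004), 641--647.

\bibitem{BS} I. Benjamini and O. Schramm, Recurrence of distributional limits
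of finite planar graphs, {\it Electron. J. Probab.} {\bf 6} (2001), no.~23.

\bibitem{Ca} A. Candel, Uniformization of surface laminations, {\it Ann. Sci.
\'Ecole Norm. Sup. (4)} {\bf 26} (1993), 489--516.

\bibitem{dC} M.~P. do Carmo, {\it Differential Geometry of Curves and
Surfaces}, Prentice-Hall, 1976.

\bibitem{Co} A. Connes, A survey of foliations and operator algebras, in {\it
Operator Algebras and Applications, Part I}, Proc. Sympos. Pure Math. {\bf 38},
Amer. Math. Soc., 1982, 521--628.

\bibitem{GR} J.~T. Gill and S. Rohde, On the Riemann surface type of random
planar maps, {\it Rev. Mat. Iberoam.} {\bf 29} (2013), 1071--1090. Section
numbers refer to arXiv:1101.1320.

\end{thebibliography}

\end{document}
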